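\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand\Cuntz{\mathbf S_m}
\newcommand\A{\mathcal A}
\newcommand\AC{\mathcal A_S}
\newcommand\D{\mathcal D}
\newcommand\C{\mathbb C}
\newcommand\HH{\mathcal{HH}}
\newcommand\HC{\mathcal{HC}}
\newcommand\CC{\mathcal{CC}}
\newcommand\one{\mathbf 1}
\newcommand\dt[1]{{\sf #1}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Definition}[Proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[Proposition]{Remark}

\title[Cohomology of the Cuntz semigroup algebra]
{A short computation of the cyclic and simplicial cohomology of the Cuntz semigroup algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gourdeau and White which determines the cyclic and simplicial cohomology of the Cuntz semigroup algebra $\ell^1(\Cuntz)$ and of its reduced quotient. We first regard cyclic cochains as alternating functions on words written round a circle. We then filter by the number of places at which a letter $p$ is followed by a letter $q$, and cobound with a single cone formula. The simplicial cohomology follows from the naturality of the Connes--Tzygan sequence. The same formula deals with the tensor algebra of a Banach space.
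\end{abstract}

\maketitle

\section{Introduction}

The C*-algebras of Cuntz~\cite{Cu} can be obtained from the $\ell^1$-algebras of certain inverse semigroups $\Cuntz$; see Paterson~\cite{Pa}. Gourdeau and White determined the cyclic and simplicial cohomology of these $\ell^1$-algebras in \cite[Theorems 6.6 and 6.7]{GW}. The case $m=1$ is essentially that of the bicyclic semigroup, which they treated in~\cite{GWb}. We reprove their results, for all $1\le m\le\infty$, in Theorems~\ref{cyclic} and~\ref{simplicial}. One dimension in their statement needs to be corrected, as explained in Remark~\ref{correction}.

The proof in \cite{GW} starts from a general expansion of $sd+ds$, and uses it for two different homotopies. The error terms of the first are calculated and then removed by a polynomial in $sd+ds$. The second relies on a derivation identity and on weighting by length. Finally a trace is constructed, and a formula for the periodicity map on traces is invoked.

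Here one cone formula replaces both homotopies, and no error term is calculated. What makes this possible is an invariant which we call the rank. A face map either lowers the rank, and can then be ignored by induction, or commutes with the cone (Lemma~\ref{key}). The resulting statement compares the algebra with a subalgebra of dimension one or two, so no trace has to be constructed. The only substantial result we quote is the Connes--Tzygan sequence.

Several ingredients come from earlier work. Cutting $p_\alpha q_\beta$ into $p_\alpha\otimes q_\beta$ is the first reduction of~\cite{GW}. Averaging over all cuts of a word was used for $\ell^1(\mathbb Z_+)$ by Gourdeau, Johnson and White~\cite{GJW}, and again in~\cite{GW}. Cobounding cyclic cocycles step by step along a filtration is the strategy of Choi, Gourdeau and White~\cite{CGW} for bands. The picture of marked points on a circle underlies Connes' cyclic category (see \cite[Chapter 6]{Lo}), and the cone is the usual one for a simplex. Our contribution is the filtration by rank, together with Lemma~\ref{key}.

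\section{Background and definitions}

An \dt{$n$-cochain} on a Banach algebra $\A$ is a bounded $(n+1)$-linear form on $\A$. The coboundary of an $(n-1)$-cochain $\psi$ is
\begin{equation}\label{delta}
\begin{split}
\delta\psi(a_0,\dots,a_n)={}&\psi(a_1,\dots,a_{n-1},a_na_0)\\
&+\sum_{i=1}^n(-1)^i\psi(a_0,\dots,a_{i-1}a_i,\dots,a_n),
\end{split}
\end{equation}
and the cohomology of this complex is the \dt{simplicial cohomology} $\HH^n(\A)$. An $n$-cochain $\phi$ is \dt{cyclic} if
\[
\phi(a_n,a_0,\dots,a_{n-1})=(-1)^n\phi(a_0,\dots,a_n).
\]
The cyclic cochains form a subcomplex $\CC^*(\A)$, whose cohomology is the \dt{cyclic cohomology} $\HC^n(\A)$. In degree zero both groups consist of the bounded traces on $\A$.

Every unital Banach algebra has an exact Connes--Tzygan sequence
\begin{equation}\label{CT}
\cdots\xrightarrow{S}\HC^n(\A)\xrightarrow{I}\HH^n(\A)\xrightarrow{B}\HC^{n-1}(\A)\xrightarrow{S}\HC^{n+1}(\A)\xrightarrow{I}\cdots,
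\end{equation}
in which $\HC^{-1}=0$, and which is natural for bounded unital homomorphisms~\cite{He}.

For example, let $\D=\C^r$ with the pointwise product. This algebra is finite-dimensional and semisimple, so $\HH^n(\D)=0$ for $n\ge1$. By \eqref{CT}, $S:\HC^{n-1}(\D)\to\HC^{n+1}(\D)$ is bijective for $n\ge1$, and $\HC^n(\D)$ is $\C^r$ for even $n$ and zero for odd $n$.

\section{Cyclic cochains as functions on necklaces}

Let $\A=\ell^1(W)$ be a Banach algebra in which the product of two elements of the basis $W$ lies in $W\cup\{0\}$. An $n$-cochain is then the same as a bounded function on $W^{n+1}$.

\begin{Definition}
An \dt{$n$-necklace} is an oriented circle cut into arcs by $n+1$ \dt{bars}, with an element of $W$ written on each arc. The bars are numbered $0,\dots,n$ in any order. Only the cyclic arrangement of these data matters. A function on $n$-necklaces is \dt{alternating} if permuting the numbers on the bars multiplies its value by the sign of the permutation.
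\end{Definition}

Starting from any bar, a necklace reads $x=|_{\sigma(0)}\,a_0\,|_{\sigma(1)}\,a_1\cdots|_{\sigma(n)}\,a_n$. For $\phi\in\CC^n(\A)$, put
\[
\phi(x)=\sgn(\sigma)\,\phi(a_0,\dots,a_n).
\]
Starting one bar later multiplies both factors by $(-1)^n$, so this is well defined. Conversely, a bounded alternating function gives a cyclic cochain, by evaluation at $|_0\,a_0\cdots|_n\,a_n$. We therefore identify \emph{cyclic cochains with bounded alternating functions on necklaces}.

For $n\ge1$, the \dt{face} $\partial_ix$ is obtained by erasing bar $i$, multiplying the elements on either side of it, and lowering by one the numbers greater than $i$. If the product is zero we write $\partial_ix=0$, and give every cochain the value zero there.

\begin{Lemma}\label{faces}
For $\psi\in\CC^{n-1}(\A)$ and any $n$-necklace $x$,
\[
\delta\psi(x)=\sum_{i=0}^n(-1)^i\psi(\partial_ix).
\]
\end{Lemma}

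\begin{proof}
For $x=|_0\,a_0\cdots|_n\,a_n$ this is \eqref{delta}. Exchanging the numbers $j$ and $j+1$ exchanges $\partial_jx$ with $\partial_{j+1}x$, and transposes two numbers in each other face. Hence the right side is alternating, as is the left.
\end{proof}

\section{The Cuntz semigroup algebra}

For $1\le m\le\infty$, the semigroup $\Cuntz$ has a unit $\one$, a zero $z_0$ and $m$ pairs of generators $p_i,q_i$, subject to $q_ip_i=\one$ and $q_ip_j=z_0$ for $i\ne j$. We call the generators \dt{letters}. Each element other than $z_0$ is a unique \dt{word} $p_\alpha q_\beta$, consisting of a string of $p$'s followed by a string of $q$'s. Either string may be empty, and $\one$ is the empty word.

The \dt{reduced algebra} $\AC=\ell^1(\Cuntz)/\C z_0$ has the words as an $\ell^1$-basis. To form the product $ab$ of two words, one cancels the $q$'s which end $a$ against the $p$'s which begin $b$, until one kind runs out. The product is zero if a cancelled pair has unequal subscripts.

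In $\ell^1(\Cuntz)$, the elements $a-z_0$, with $a$ a word, multiply by the same rule and are annihilated by $z_0$. Thus $\ell^1(\Cuntz)\cong\AC\oplus\C z_0$. Up to an equivalent norm, this algebra has an $\ell^1$-basis consisting of the words and one more idempotent $z_0$, which has no letters and whose product with any word is zero.

From now on $\A$ is either of these two algebras, with the basis just described. Let $\D$ be the span of the basis elements without letters. It is a unital subalgebra, isomorphic to $\C$ when $\A=\AC$ and to $\C^2$ when $\A=\ell^1(\Cuntz)$.

\section{Cobounding in cyclic cohomology}

\subsection{The rank}
Read the letters of a necklace round the circle, ignoring the bars and cancelling nothing. This gives its \dt{cyclic word}. Below, a letter of a necklace means a particular occurrence of a letter. If both kinds of letter occur, then for some $k\ge1$ the cyclic word consists of $k$ runs of $p$'s alternating with $k$ runs of $q$'s.

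\begin{Definition}
The \dt{rank} of a necklace $x$ and its set $M(x)$ of \dt{marked letters} are defined as follows.
\begin{enumerate}
\item If both kinds of letter occur, the rank is the number $k$ above, and the first letter of each run of $q$'s is marked.
\item If just one kind occurs, the rank is $0$, and every letter is marked.
\item If there are no letters, the rank is $-1$.
\end{enumerate}
For $\ell\in M(x)$, the \dt{cone} $\ell*x$ is obtained by raising the number of each bar by one, and inserting a new bar, numbered $0$, immediately before $\ell$.
\end{Definition}

The new bar splits a word into two words, the first of which may be empty. Clearly $\partial_0(\ell*x)=x$. In case (1) a marked letter is the first $q$ on its arc, so an $n$-necklace has rank at most $n+1$.

\begin{Lemma}\label{key}
Let $x$ be an $n$-necklace of rank $k\ge0$, where $n\ge1$, and let $0\le i\le n$. Then one of the following holds.
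\begin{enumerate}
\item[(a)] Each of $\partial_ix$ and $\partial_{i+1}(\ell*x)$, for $\ell\in M(x)$, is zero or has rank less than $k$.
\item[(b)] The face $\partial_ix$ has rank $k$ and the same marked letters as $x$, and $\partial_{i+1}(\ell*x)=\ell*\partial_ix$ for all $\ell\in M(x)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Inserting a bar before a marked letter does not affect the cancellation at an old bar. Indeed, if $k=0$ there is nothing to cancel. If $k\ge1$, the new bar splits a word $p_\alpha q_\beta$ as $p_\alpha\,|\,q_\beta$, which leaves its $p$'s with the preceding bar and its $q$'s with the following bar. Arcs carrying $z_0$ are untouched. Consequently $\partial_ix$ and the necklaces $\partial_{i+1}(\ell*x)$ are either all zero, which is case (a), or all obtained by deleting the same letters.

The deleted letters, if there are any, form the end of one run of $q$'s and the beginning of the next run of $p$'s. If either run disappears, the rank drops and (a) holds. Otherwise the rank is unchanged, and so are the marked letters, since each run of $q$'s keeps its first letter. In that case $\partial_{i+1}(\ell*x)$ and $\ell*\partial_ix$ are both obtained from $\partial_ix$ by inserting bar $0$ before $\ell$, and (b) holds.
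\end{proof}

\subsection{The reduction}

\begin{Proposition}\label{cobound}
Let $n\ge1$. A cyclic $n$-cocycle on $\A$ whose restriction to $\D$ is zero is the coboundary of a cyclic cochain whose restriction to $\D$ is zero.
\end{Proposition}

\begin{proof}
Suppose that a cyclic $n$-cocycle $\phi$ vanishes on all necklaces of rank less than $k$, where $k\ge0$. For an $(n-1)$-necklace $y$ of rank $k$, put
\begin{equation}\label{cone}
\psi(y)=\frac1{|M(y)|}\sum_{\ell\in M(y)}\phi(\ell*y),
\end{equation}
and put $\psi(y)=0$ for all other ranks. This function is alternating and is bounded by $\sup|\phi|$. It is therefore a cyclic cochain, and it vanishes on $\D$. We claim that $\phi-\delta\psi$ vanishes on all necklaces $x$ of rank at most $k$.

Faces do not increase the rank, so $\phi(x)=0=\delta\psi(x)$ if $x$ has rank less than $k$. If $x$ has rank $k$ and $\ell\in M(x)$, then by Lemma~\ref{faces} the equation $\delta\phi(\ell*x)=0$ reads
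\[
\phi(x)=\sum_{i=0}^n(-1)^i\phi\bigl(\partial_{i+1}(\ell*x)\bigr).
\]
The average of $\phi(\partial_{i+1}(\ell*x))$ over $\ell\in M(x)$ is $\psi(\partial_ix)$. In case (a) of Lemma~\ref{key} both are zero, and in case (b) this is \eqref{cone}. Hence $\phi(x)=\delta\psi(x)$, as claimed.

The given cocycle vanishes in rank $-1$. Applying the claim successively for $k=0,1,\dots,n+1$ reduces it to zero.
\end{proof}

\section{Cohomology of the Cuntz algebra}

Write $R$ for restriction of cochains from $\A$ to $\D$.

\begin{Theorem}\label{cyclic}
The map $R:\HC^n(\A)\to\HC^n(\D)$ is bijective for $n\ge1$ and surjective for $n=0$. In particular, both algebras have zero cyclic cohomology in odd degrees, while for even $n\ge2$,
\[
\HC^n(\AC)\cong\C,\qquad \HC^n(\ell^1(\Cuntz))\cong\C^2.
\]
\end{Theorem}

\begin{proof}
The map of complexes $R:\CC^*(\A)\to\CC^*(\D)$ is surjective, since an alternating function on the necklaces without letters can be extended by zero. By Proposition~\ref{cobound}, its kernel has no cohomology in positive degrees. The long exact cohomology sequence gives the result.
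\end{proof}

\begin{Theorem}\label{simplicial}
Let $\A$ be $\AC$ or $\ell^1(\Cuntz)$. Then $\HH^n(\A)=0$ for $n\ge2$, and $\HH^1(\A)$ is isomorphic to the space of traces on $\AC$ which vanish at~$\one$.
\end{Theorem}

\begin{proof}
Let $n\ge1$. By naturality, $S:\HC^{n-1}(\A)\to\HC^{n+1}(\A)$ is the composite
\[
\HC^{n-1}(\A)\xrightarrow{R}\HC^{n-1}(\D)\xrightarrow{S}\HC^{n+1}(\D)\xrightarrow{R^{-1}}\HC^{n+1}(\A).
\]
The first map is surjective and the other two are bijective. So $S$ is surjective and has the same kernel as the first map. As also $\HC^1(\A)=0$, the map $I$ in \eqref{CT} is zero in all positive degrees. Therefore
\[
\HH^n(\A)\cong\ker\bigl(R:\HC^{n-1}(\A)\to\HC^{n-1}(\D)\bigr).
\]
For $n\ge2$ this kernel is zero. For $n=1$ it consists of the traces on $\A$ which vanish on $\D$, and for either algebra these are the traces on $\AC$ which vanish at $\one$.
\end{proof}

\begin{remark}\label{correction}
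In \cite[Theorem 6.6]{GW} the even groups are given as $\C$ for both algebras. The calculation there is carried out for $\AC$, where that value is correct. For $\ell^1(\Cuntz)\cong\AC\oplus\C z_0$, the summand $\C z_0$ contributes a second class in every even degree.
\end{remark}

\section{Free algebra}

Formula \eqref{cone} also recovers \cite[Theorems 7.2 and 7.4]{GW}. For a Banach space $V$, let $T(V)$ be the $\ell^1$-direct sum of the projective tensor powers $V^{\widehat\otimes k}$, $k\ge0$, with concatenation as product. When $V$ is an $\ell^1$-space, this is the $\ell^1$-algebra of a free monoid.

\begin{Theorem}
For $n\ge1$, $\HC^n(T(V))$ is zero if $n$ is odd and $\C$ if $n$ is even. Moreover $\HH^n(T(V))=0$ for $n\ge2$, and $\HH^1(T(V))$ is isomorphic to the space of traces vanishing at $\one$.
\end{Theorem}

\begin{proof}
Use necklaces whose letters are vectors of $V$. The cyclic cochains are the alternating functions which are linear in each letter and are bounded by a constant times the product of the norms of the letters. Mark every letter. As nothing cancels, $\partial_{i+1}(\ell*x)=\ell*\partial_ix$ always holds. If $\phi$ is a cyclic cocycle of positive degree vanishing on $\D=\C\one$, define $\psi$ by \eqref{cone} on necklaces with letters, and as zero on the others. Then $\psi$ is a cyclic cochain, and the averaging in Proposition~\ref{cobound} gives $\phi=\delta\psi$. The proofs of Theorems~\ref{cyclic} and~\ref{simplicial} now apply unchanged.
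\end{proof}

\section{Conclusion}

The argument is short because the rank depends only on the cyclic word, and not on the bars. The quantity used in \cite{GW}, the number of transitions, counts the bars with a $q$ ending the word on the left and a $p$ beginning the word on the right. A face can increase it: $q_1\otimes\one\otimes p_1$ has no transition, whereas $q_1\otimes p_1$ has one. The rank gives a filtration by subcomplexes, finite in each degree, and one cone contracts every layer outside $\D$. This is why the terms of lower rank never have to be identified.

\end{document}
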